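\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spc}{\mathrm{Spin}^c}

\title{A single monopole and Einstein metrics on spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that LeBrun's $L^2$ estimate for the Weyl curvature follows in a few
lines from one solution of the unperturbed monopole equations, with no
conformal change of metric. Combined with two explicit symplectic sums, this
gives a short proof of Kotschick's theorem that some simply connected spin
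Einstein four-manifold satisfying the strict Hitchin--Thorpe inequality has
infinitely many exotic smooth structures without Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

The Seiberg--Witten equations obstruct Einstein metrics by forcing curvature
integrals to be large. For the scalar curvature the mechanism is very simple:
following Witten~\cite{Wi}, one takes a solution, integrates the Weitzenb\"ock
formula, and applies the Cauchy--Schwarz inequality. The stronger estimate of
LeBrun~\cite{L1}, which also involves the Weyl curvature, has been reached less
directly. From one solution he obtains an $L^3$ bound. To convert it into the
$L^2$ bound that can be compared with the Gauss--Bonnet formula, he moves in
the conformal class, solving a modified Yamabe problem in~\cite{L1} and using a
family of rescaled monopole equations in~\cite{L2}. Furuta--Matsuo~\cite{FM}
change the non-linearity of the equations instead, and then prove compactness
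and invariance for the new equations.

This estimate is the geometric input to a theorem of Kotschick~\cite{K}, who
answered a question of Ishida--LeBrun~\cite{IL} by finding a simply connected
spin Einstein manifold with $2e>3\vert\sigma\vert$ that is homeomorphic to
infinitely many smooth manifolds without Einstein metrics. Here $e$ is the Euler
characteristic and $\sigma$ is the signature. He applies the obstruction
of~\cite{IL} to connected sums of three symplectic manifolds, takes one summand
from the geography theorem of Park--Szab\'o~\cite{PS}, and separates the smooth
structures with the formula of Fintushel--Stern~\cite{FSrat} for the invariants
of logarithmic transforms. The account in the recent survey~\cite{L3} follows
the same plan, with the divisibility argument of~\cite{IL} for the last step.

Our purpose is to prove this theorem with less machinery. In
Section~\ref{s:mono} we show that the detour through $L^3$ is unnecessary. It
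arises from applying the Weitzenb\"ock formula for two-forms to a form that is
quadratic in the spinor. If this form is first divided by the length of the
spinor, then Witten's argument gives the $L^2$ bound directly, with LeBrun's
constant. In Section~\ref{s:spin} we build the summands from the Kummer surface
by applying one elementary lemma twice, and deduce Kotschick's result,
Theorem~\ref{t:main}. We need no geography theorem and no surgery formula for
Seiberg--Witten invariants.

The use of triple connected sums is taken from~\cite{IL}, and the choice of
homeomorphism type from~\cite{K}. Like the earlier proofs, ours relies on
Taubes~\cite{T} and Bauer~\cite{B} for the existence of monopoles, on Gompf's
symplectic sum~\cite{G}, on Freedman's classification~\cite{F}, and on the
Aubin--Yau theorem~\cite{A,Y}. Apart from these and textbook facts, everything
is proved below.

\section{Monopoles and curvature}\label{s:mono}

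Let $(Z,g)$ be a closed oriented Riemannian four-manifold with scalar curvature
$s$ and self-dual Weyl curvature $W_+$. Fix a $\Spc$-structure with positive
spin bundle $V_+$ and first Chern class $c$. We normalise the natural quadratic
map $q\colon V_+\to\Lambda^2_+$ by $\vert q(\Phi)\vert=\vert\Phi\vert^2$. With
the conventions of~\cite{L1}, the monopole equations for a unitary connection
$A$ on $\det V_+$ and a section $\Phi$ of $V_+$ read
\begin{equation}\label{eq:SW}
D_A\Phi=0 \ , \qquad F_A^+=\frac{i}{\sqrt{8}}\,q(\Phi) \ .
\end{equation}

We recall three standard facts, compare~\cite[Section~2]{L1}. First, the
Weitzenb\"ock formula for $D_A$ shows that a solution satisfies
$4\nabla^*\nabla\Phi+s\Phi+\vert\Phi\vert^2\Phi=0$, and hence
\begin{equation}\label{eq:spinor}
\int_Z 4\vert\nabla\Phi\vert^2=-\int_Z\left(s\vert\Phi\vert^2+\vert\Phi\vert^4\right) \ .
\end{equation}
Second, the Hodge Laplacian on $\Lambda^2_+$ is the non-negative operator
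$\nabla^*\nabla-2W_++s/3$. Since $W_+$ is trace-free, its eigenvalues have
absolute value at most $\sqrt{2/3}\,\vert W_+\vert$. Thus every smooth self-dual
two-form $\eta$ satisfies
\begin{equation}\label{eq:form}
0\leq\int_Z\vert\nabla\eta\vert^2
+\int_Z\left(\frac{s}{3}+\sqrt{\frac{8}{3}}\,\vert W_+\vert\right)\vert\eta\vert^2 \ .
\end{equation}
Third, $q$ commutes with parallel transport, and in suitable orthonormal frames
it is the map $x\mapsto xi\bar x$ from the quaternions to the imaginary
quaternions. The product rule therefore gives
\begin{equation}\label{eq:product}
\vert\nabla q(\Phi)\vert\leq 2\vert\Phi\vert\,\vert\nabla\Phi\vert \ .
\end{equation}

Write $c=c^++c^-$ for the decomposition of the harmonic representative of $c$
into its self-dual and anti-self-dual parts. LeBrun~\cite{L1} proved the next
inequality assuming that there are solutions for all metrics conformal to $g$.

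\begin{prop}\label{p:est}
If the equations~\eqref{eq:SW} have a solution for the metric $g$, then
\begin{equation}\label{eq:est}
32\pi^2(c^+)^2\leq\int_Z f^2 \ , \qquad\text{where}\quad
f=\sqrt{\frac{8}{3}}\,\vert W_+\vert-\frac{2}{3}s \ .
\end{equation}
\end{prop}
\begin{proof}
Let $(A,\Phi)$ be a solution, and put $\psi=q(\Phi)$ and
$u=\vert\Phi\vert^2=\vert\psi\vert$. For $\epsilon>0$ set $v=u+\epsilon$, and
consider the smooth self-dual form $\eta=\psi/\sqrt{v}$. Using
$\langle\nabla\psi,\psi\rangle=u\,du$ and then~\eqref{eq:product}, we find
$$
v\vert\nabla\eta\vert^2
=\left\vert\nabla\psi-\frac{du\otimes\psi}{2v}\right\vert^2
=\vert\nabla\psi\vert^2-\frac{u}{v}\left(1-\frac{u}{4v}\right)\vert du\vert^2
\leq 4u\vert\nabla\Phi\vert^2 \ .
$$
So $\vert\nabla\eta\vert^2\leq 4\vert\nabla\Phi\vert^2$. Insert this
in~\eqref{eq:form} and let $\epsilon\to 0$. As $\vert\eta\vert^2=u^2/v$ tends
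to $u$ uniformly, \eqref{eq:spinor} turns the result into
$$
\int_Z u^2\leq\int_Z fu \ .
$$
By the Cauchy--Schwarz inequality, $\int_Z u^2\leq\int_Z f^2$. Finally, $c^+$
is the $L^2$ projection of $\frac{i}{2\pi}F_A^+$ to the harmonic forms, so that
$32\pi^2(c^+)^2\leq 8\int_Z\vert F_A^+\vert^2=\int_Z u^2$.
\end{proof}

To state the consequences we use Kronheimer's terminology~\cite{Kr}.

\begin{defn}
A {\it monopole class} of $Z$ is the first Chern class of a $\Spc$-structure
for which~\eqref{eq:SW} can be solved whatever the metric.
\end{defn}

The first part of the following corollary goes back to LeBrun~\cite{L1}, and
the second to Witten~\cite{Wi}.

\begin{cor}\label{c:est}
Let $Z$ be a closed oriented smooth four-manifold.
\begin{enumerate}
\item If $Z$ carries an Einstein metric, then
$c^2\leq\frac{3}{2}(2e(Z)+3\sigma(Z))$ for every monopole class $c$.
\item Only finitely many monopole classes of $Z$ have a given square.
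\end{enumerate}
\end{cor}
\begin{proof}
The Cauchy--Schwarz inequality in $\R^2$ gives
$$
f^2\leq\left(\frac{32}{3}+\frac{4}{3}\right)\left(\frac{s^2}{24}+2\vert W_+\vert^2\right)
=12\left(\frac{s^2}{24}+2\vert W_+\vert^2\right) \ .
$$
For an Einstein metric the last bracket has integral
$4\pi^2(2e(Z)+3\sigma(Z))$, by the Gauss--Bonnet and signature formulae. Since
$c^2\leq(c^+)^2$, the first claim follows from~\eqref{eq:est}.

For the second, fix any metric. Then~\eqref{eq:est} bounds
$\Vert c^+\Vert^2_{L^2}=(c^+)^2$, and hence also
$\Vert c^-\Vert^2_{L^2}=(c^+)^2-c^2$. Only finitely many integral classes map
to a bounded subset of $H^2(Z,\R)$.
\end{proof}

We quote the following existence theorem for monopoles.

\begin{thm}[Taubes~\cite{T}, Bauer~\cite{B}]\label{t:B}
If $X_1$, $X_2$, $X_3$ are closed simply connected symplectic four-manifolds,
each with $b_2^+\equiv 3\pmod 4$, then $c_1(X_1)+c_1(X_2)+c_1(X_3)$ is a
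monopole class of $X_1\# X_2\# X_3$.
\end{thm}

Taubes shows that the Seiberg--Witten invariant of the canonical
$\Spc$-structure of $X_i$ is $\pm 1$. By~\cite{B}, the non-equivariant stable
cohomotopy invariant of each summand is then the Hopf map, and that of the
connected sum is its cube, which is non-zero.

\section{Spin manifolds with and without Einstein metrics}\label{s:spin}

Let $P$ and $Q$ be closed connected symplectic four-manifolds, containing
closed connected symplectic surfaces $C_P$ and $C_Q$ of the same genus $h$ and
of opposite self-intersection numbers. Their {\it sum} $Z$ is formed by removing
tubular neighbourhoods of the surfaces and identifying the boundaries by an
isomorphism of circle bundles that reverses the orientation of the fibres and
preserves that of the base. Gompf~\cite{G} proved that $Z$ is symplectic.
Additivity of the Euler characteristic and of the signature gives
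\begin{equation}\label{eq:sum}
e(Z)=e(P)+e(Q)+4h-4 \ , \qquad \sigma(Z)=\sigma(P)+\sigma(Q) \ .
\end{equation}
The following lemma is a variant of arguments in~\cite{G}.

\begin{lem}\label{l:sum}
Suppose that $P$ and $Q$ are spin, and that
\begin{enumerate}
\item $P$ is simply connected, and some embedded sphere meets $C_P$
transversely in exactly one point,
\item $b_1(Q)=2h$, and the image of $\pi_1(C_Q)$ normally generates $\pi_1(Q)$.
\end{enumerate}
Then the sum $Z$ is simply connected and spin.
\end{lem}
\begin{proof}
The group $\pi_1(P\setminus C_P)$ is normally generated by a meridian. This
bounds the punctured sphere, so the group is trivial. By van Kampen's theorem,
$\pi_1(Z)$ is obtained from $\pi_1(Q\setminus C_Q)$ by killing all loops in the
boundary circle bundle. Killing the fibre leaves $\pi_1(Q)$, and the remaining
loops normally generate this group.

The map $\Z^{2h}=H_1(C_Q,\Z)\to H_1(Q,\Z)$ is onto a group of rank $2h$, so it
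is an isomorphism. Hence $H^1(Q,\Z_2)\to H^1(C_Q,\Z_2)$ is an isomorphism too,
and every spin structure on the tubular neighbourhood of $C_Q$ extends over
$Q$. Now the gluing map extends to an orientation-reversing diffeomorphism of
the two tubular neighbourhoods. Use it to carry a spin structure of $P$ to the
neighbourhood of $C_Q$, and extend the result over $Q$. The two spin structures
then match along the circle bundle.
\end{proof}

The first application is the knot surgery of Fintushel--Stern~\cite{FSknot},
which can be done in coordinates on the Kummer surface.

\begin{ex}\label{ex:E}
For each $n\geq 1$ we construct a simply connected symplectic spin manifold
$E_n$ with $e=24$ and $\sigma=-16$, such that
\begin{itemize}
\item[(a)] $E_n$ contains a symplectic surface $S_n$ of genus $n$ and square
$-2$, met transversely in exactly one point by an embedded sphere, and
\item[(b)] $c_1(E_n)$ is non-zero and divisible by $2n$.
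\end{itemize}

Let $T$ be a flat elliptic curve, and let $K3$ be the minimal resolution of
$(T\times T)/\pm 1$. It is simply connected, with $c_1=0$, $e=24$ and
$\sigma=-16$. Give it one of the usual K\"ahler forms that equal the flat form
outside a small neighbourhood of the exceptional spheres. The proper transform
$S$ of $(\{0\}\times T)/\pm 1$ is a holomorphic sphere, so $S^2=-2$. It meets
the exceptional sphere $R$ over the origin once, transversely. Choose a small
round disc $D$ in the second factor $T$, away from the two-torsion points, and
call its centre $o$. Then $T\times D$, with its product form, embeds in
$K3\setminus R$ and meets $S$ in $\{0\}\times D$. Put $F=T\times\{o\}$.

Let $Y_n$ be the result of zero surgery on the $(2,2n+1)$ torus knot. This knot
is fibred of genus $n$. So $Y_n$ is the mapping torus of a diffeomorphism of a
closed surface $\Sigma_n$ of genus $n$, which we may take to be area-preserving
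and equal to the identity on the disc capping off the Seifert surface. The
centre of that disc sweeps out a circle isotopic to the meridian of the knot,
and this circle normally generates $\pi_1(Y_n)$. The manifold
$Q_n=S^1\times Y_n$ is parallelisable and has $b_1=2$. We view it as a
$\Sigma_n$-bundle over $T$. As in~\cite{Th}, the area forms of base and fibre
add up to a symplectic form. After shrinking $D$, the manifold $Q_n$ also
contains $T\times D$ with its product form, and the fibre $\Sigma_n$ over $0$
meets it in $\{0\}\times D$.

Let $E_n$ be the sum of $K3$ and $Q_n$ along $T\times\{o\}$. Explicitly, if
$\delta$ is the radius of $D$, we delete the two tori and identify the two
copies of $T\times(D\setminus\{o\})$ by the symplectomorphism
$$
(x,r,\theta)\longmapsto\left(x,\sqrt{\delta^2-r^2},-\theta\right) \ .
$$
By Lemma~\ref{l:sum}, applied with the sphere $S$, the manifold $E_n$ is simply
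connected and spin. By~\eqref{eq:sum} it has $e=24$ and $\sigma=-16$. The
punctured surfaces $S$ and $\Sigma_n$ join up to a symplectic surface $S_n$ of
genus $n$ and square $-2+0$, which $R$ still meets once. This proves (a).

The orthogonal complement of $F$ and $S$ in $H_2(K3,\Z)$ is unimodular of rank
$20$. Its classes have intersection number zero with the connected surface $F$,
so a basis can be represented by surfaces in $K3\setminus F\subset E_n$. Add to
these a parallel copy $F'$ of $F$, and $S_n$. Since $F'\cdot S_n=1$, while $F'$
pairs trivially with itself and with the first twenty surfaces, the resulting
intersection matrix is unimodular. As $b_2(E_n)=22$, we have a basis of
$H_2(E_n,\Z)$. The class $c_1(E_n)$ vanishes on $K3\setminus F$, and hence on
the first $21$ basis elements. On $S_n$ the adjunction formula gives the value
$(2-2n)-2=-2n$. This proves (b).
\end{ex}

Manifolds with the invariants of the next example were found by
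Park--Szab\'o~\cite{PS}; see also Hamilton~\cite{H} for related constructions.
Given Example~\ref{ex:E}, one more sum with a product of surfaces is enough.

\begin{ex}\label{ex:X}
The product $T\times\Sigma_2$ is symplectic and spin, with $e=\sigma=0$ and
$b_1=6$. Smoothing the double point of
$(T\times\{\mathrm{pt}\})\cup(\{\mathrm{pt}\}\times\Sigma_2)$ gives a
symplectic surface $C$ of genus $3$ and square $2$, whose fundamental group maps
onto $\pi_1(T\times\Sigma_2)$. Let $X$ be the sum of $E_3$ and
$T\times\Sigma_2$ along $S_3$ and $C$. By Lemma~\ref{l:sum}
and~\eqref{eq:sum}, this is a simply connected symplectic spin manifold with
$e=32$ and $\sigma=-16$. Therefore $b_2^+(X)=7$ and
$c_1^2(X)=2e+3\sigma=16$.
\end{ex}

We can now prove the theorem.

\begin{thm}[Kotschick~\cite{K}]\label{t:main}
There exists a closed simply connected topological spin four-manifold $M$ with
$e(M)>\frac{3}{2}\vert\sigma(M)\vert$ that has a smooth structure carrying an
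Einstein metric, and infinitely many pairwise non-diffeomorphic smooth
structures carrying none.
\end{thm}
\begin{proof}
Let $M$ be the double plane whose branch curve is smooth of degree $10$, and so
of genus $36$. It is simply connected, and its canonical class is twice the
pullback of the hyperplane class, see~\cite[Section~V.22]{BHPV}. So $M$ is spin
with ample canonical bundle, and the Aubin--Yau theorem~\cite{A,Y} gives it a
K\"ahler--Einstein metric. From $e(M)=2\cdot 3+70=76$ and $c_1^2(M)=8$ we get
$\sigma(M)=-48$. In particular $e(M)>72=\frac{3}{2}\vert\sigma(M)\vert$.

For $n\geq 1$ put
$$
M_n=X\# K3\# E_n \ .
$$
This is simply connected and spin, with $e=32+24+24-4=76$ and $\sigma=-48$.
Even indefinite unimodular forms are determined by rank and signature, so $M_n$
and $M$ have isomorphic intersection forms. By Freedman's theorem~\cite{F} they
are homeomorphic.

The three summands have $b_2^+=7$, $3$ and $3$. Changing the sign of the
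symplectic form of $E_n$ preserves the orientation and changes the sign of
$c_1(E_n)$. Thus Theorem~\ref{t:B} provides two monopole classes
$$
c_1(X)\pm c_1(E_n)
$$
on $M_n$. Both have square $16$, because $c_1^2(E_n)=2\cdot 24-3\cdot 16=0$. On
the other hand $\frac{3}{2}(2e(M_n)+3\sigma(M_n))=12$. By the first part of
Corollary~\ref{c:est}, there is no Einstein metric on $M_n$.

It remains to count diffeomorphism types. For this we use the divisibility
argument of~\cite{IL}, restricting the squares of the classes as suggested
in~\cite{K}. By the second part of Corollary~\ref{c:est}, there is a largest
integer $d(M_n)$ that divides some non-zero difference of two monopole classes
of square $16$ in the lattice $H^2(M_n,\Z)$. Any diffeomorphism between two of
the $M_n$ preserves the orientation, since $\sigma\neq 0$, and so it preserves
$d$. Our two classes differ by $2c_1(E_n)$, so that $d(M_n)\geq 4n$ by
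Example~\ref{ex:E}(b). Hence the $M_n$ represent infinitely many diffeomorphism
types.
\end{proof}

\begin{rem}
The Weyl term in Proposition~\ref{p:est} is needed here. The scalar curvature
estimate $32\pi^2(c^+)^2\leq\int_Z s^2$ gives only $c^2\leq 3(2e+3\sigma)$ on
an Einstein manifold. For the classes above this reads $16\leq 24$, and
excludes nothing.
\end{rem}

\end{document}
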